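\documentclass[leqno,10pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corl}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\lapi}{\Delta_\infty}
\newcommand{\oU}{\overline U}
\newcommand{\uU}{\underline U}
\newcommand{\heat}[1]{e^{#1\del^2}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{\bf The porous medium equation with the infinity-Laplacian.\\ Uniqueness and non-uniqueness of strictly positive solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Portilheiro and V\'azquez proved that the Dirichlet problem for $\rho_t=\lapi(\rho^m)$ with strictly positive continuous data has a viscosity solution, which is unique if the lateral data are Lipschitz. We show that the regularity assumption cannot be removed. For every $m>1$ and every bounded $C^1$ domain in dimension $d\ge2$, a dense set of strictly positive continuous data admits a continuum of solutions. In fact, between any two ordered data with the same initial values there is a single datum whose solutions approximate the solutions of both. We also extend the uniqueness theorem, in arbitrary bounded domains, to lateral data that are Lipschitz in space and H\"older continuous in time with exponent above $1/2$.
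\end{abstract}

\section{Introduction}

As a model of slow diffusion acting only along the gradient, Portilheiro and V\'azquez \cite{PV} proposed the equation
\begin{equation}\label{E:rho}
\rho_t=\lapi(\rho^m),\qquad \lapi v:=|Dv|^{-2}\,D^2v\,Dv\cdot Dv,\qquad m>1 .
\end{equation}
They developed a theory of viscosity solutions for the pressure $u=\frac m{m-1}\rho^{m-1}$, that is, for the problem
\begin{equation}\label{E:u}
u_t=(m-1)\,u\,\lapi u+|Du|^2\quad\text{in }Q=\Omega\times(0,T),\qquad u=g\quad\text{on }\Gamma,
\end{equation}
where $\Omega\subset\R^d$ is open and bounded and $\Gamma$ is the parabolic boundary of $Q$. Their main result, \cite[Theorem 1.1]{PV}, gives a solution for every continuous $g\ge c>0$, and uniqueness when $g$ is Lipschitz on the lateral boundary. They point to full uniqueness as possibly the main open problem about the equation.

For the standard porous medium equation (PME), uniqueness of viscosity solutions was obtained with the help of the weak theory \cite{CV,BV}. For related operators in non-divergence form one finds conditional results, such as \cite[Section 5.2]{KP} and \cite[Section 3]{Y}. It is natural to regard the free boundary as the only real obstacle, and the Lipschitz assumption for positive data as technical. We show that uniqueness already fails for strictly positive solutions, for every $m>1$.

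\subsection{\bf Results on a bounded domain}

For each positive $g\in C(\Gamma)$, problem \eqref{E:u} has a smallest solution $\underline u[g]$ and a largest solution $\overline u[g]$; see Proposition~\ref{P:extremal}. If $g^-\le g\le g^+$, they lie between $\underline u[g^-]$ and $\overline u[g^+]$. Our main result says that, for Lipschitz $g^\pm$, a single $g$ can almost attain both bounds.

\begin{theorem}\label{T:main}
Let $m>1$ and $d\ge2$, and let $\Sigma$ be a nonempty relatively open part of $\del\Omega$ near which $\Omega$ is a $C^1$ domain. Let $g^-\le g^+$ be positive continuous functions on $\Gamma$ that coincide outside $\Sigma\times(0,T]$. Given $\eps>0$ and a compact set $K\subset\Omega\times[0,T]$, there exists $g\in C(\Gamma)$ with $g^-\le g\le g^+$ such that
\[
\overline u[g]\ge\underline u[g^+]-\eps\quad\text{and}\quad \underline u[g]\le\overline u[g^-]+\eps\qquad\text{on }K .
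\]
\end{theorem}

For example, let $\Omega$ be a ball and $g^-\equiv1$, and let $g^+$ be Lipschitz, with initial value $1$ and lateral values rising quickly to $2$. We get one datum $g$ with two solutions. On $K$, the first stays within $\eps$ of the constant $1$, while the second follows the solution with data $g^+$.

\begin{corl}\label{C:dense}
Let $m$, $d$ and $\Omega$ be as in Theorem~\ref{T:main}. Every positive $g_0\in C(\Gamma)$ can be changed, by an arbitrarily small amount and on an arbitrarily small part of $\Sigma\times(0,T)$, into a positive continuous datum for which \eqref{E:u} has a continuum of solutions. The data with exactly one solution nevertheless form a dense $G_\delta$ subset of the positive continuous functions.
\end{corl}

The restriction $d\ge2$ is necessary; see the remark in Section~\ref{S:uniq}. In the positive direction we weaken the hypothesis of \cite[Theorem 1.1]{PV}. No regularity of $\del\Omega$ is needed, and the initial values are only continuous.

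\begin{theorem}\label{T:uniq}
Let $m>1$, let $\Omega\subset\R^d$ be open and bounded, and let $g\in C(\Gamma)$ be positive. Assume that for some $\alpha>1/2$
\begin{equation}\label{E:hyp}
|g(x,t)-g(y,s)|\le C\big(|x-y|+|t-s|^\alpha\big)\qquad\text{on }\del\Omega\times[0,T].
\end{equation}
Then \eqref{E:u} has exactly one viscosity solution.
\end{theorem}

\subsection{\bf Method and earlier work}

Small and fast oscillations of the lateral data are averaged in a boundary layer. Since $\lapi$ is nonlinear, the average can depend on the diffusivity, and hence on the value of the solution itself. We superpose oscillations at many scales, so that the levels of the data move according to a Burgers type equation. This flow steepens profiles. A tiny difference between two data then produces a large difference between the solutions, and an iteration reduces the first difference to zero.

The use of lacunary series to exploit a failure of the mean value property is due to Wolff \cite{W}, who disproved Fatou's theorem for $p$-harmonic functions; see also \cite{LMW}. That small boundary sets have a disproportionately large effect for $\lapi$ is known from \cite{PSSW}, and our barrier in Lemma~\ref{L:freq} is of the quasiradial type studied in \cite{A}. The blow-up in Lemma~\ref{L:hom} follows the usual pattern for oscillating Dirichlet data \cite{BM,F,Zh}, although the half-space problem needs a different treatment, because $\lapi$ is not uniformly elliptic. We also use barriers like those of \cite{JK,PV} and two-point estimates in the style of \cite{IL,AC}.

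Sections~\ref{S:visc} and~\ref{S:pos} contain the definitions and the comparison results. We prove the facts that we need, since the equation is not invariant under the addition of constants, and this is exactly what is at stake. Section~\ref{S:special} deals with special solutions in a half-space. Theorem~\ref{T:uniq} is proved in Section~\ref{S:uniq}, and Theorem~\ref{T:main} in Section~\ref{S:non}.

\medskip
\noindent{\bf Notations.} We write $\Gamma=(\overline\Omega\times\{0\})\cup(\del\Omega\times[0,T])$ and $H=\{y\in\R^d: y_d>0\}$. The supremum norm is $\|\cdot\|$. A modulus is a nondecreasing continuous function on $[0,\infty)$ that vanishes at $0$.

\section{Viscosity solutions}\label{S:visc}

Put $\theta=(m-1)/m$. For positive functions, the substitution $w=u^{1/\theta}$ turns the equation into
\begin{equation}\label{E:w}
w_t=a(w)\,\lapi w,\qquad a(w)=(m-1)w^\theta .
\end{equation}
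From now on we work with $w$, and we keep the letter $g$ for its data. Condition \eqref{E:hyp} is not affected.

\begin{defn}
An upper semicontinuous function $v$ is a \textbf{subsolution} of \eqref{E:w} if, whenever $\phi\in C^{2,1}$ and $v-\phi$ has a local maximum, we have $\phi_t\le a(v)\lapi\phi$ at that point. When $D\phi=0$, $\lapi\phi$ stands for the largest eigenvalue of $D^2\phi$. \textbf{Supersolutions} are defined symmetrically, using the smallest eigenvalue. A \textbf{solution} is a continuous function that is both.
\end{defn}

For positive data this gives the same solutions as \cite{PV}. Indeed, a nonnegative solution with data $g\ge c>0$ satisfies $u\ge c$, as one sees by testing with $c-\eps(1+t)$. The additional clause of \cite{PV}, about comparison with classical free-boundary subsolutions, then follows from Corollary~\ref{C:strict}, applied to the maximum of such a subsolution and a small positive constant.

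In each proof we fix a compact interval $I\subset(0,\infty)$ that contains the range of the data in its interior, and we redefine $a$ to be constant on each side of $I$. Thus
\[
0<a_0\le a\le a_1\quad\text{on }\R,\qquad \sqrt a\ \text{ is Lipschitz with constant }A,
\]
and data of any sign are allowed. Solutions lie between the minimum and the maximum of their data, so the modification is harmless. The results of this section and the next also hold for constant $a$.

We use some standard facts \cite{CIL}, none of which needs monotonicity in $w$. They are the stability of sub- and supersolutions under half-relaxed limits, Perron's method, the parabolic theorem on sums, and the validity of the viscosity inequalities at extrema relative to earlier times.

\begin{lemma}\label{L:barrier}
Let $v$ be a subsolution in a cylinder over any open set, upper semicontinuous up to the boundary, with $|v|\le M$. Let $P_0$ belong to the parabolic boundary, and suppose that $v\le b$ on the part of the parabolic boundary within distance $\delta$ of $P_0$, where $|b|\le M$. Then $v(P)\le b+\sigma(|P-P_0|)$, with a modulus $\sigma$ depending only on $M,\delta,a_0,a_1$. The symmetric statement holds for supersolutions.
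\end{lemma}

\begin{proof}
According to whether $P_0=(x_0,t_0)$ is a lateral or an initial point, consider
\[
b+C\big(N|x-x_0|^{1/2}+(t-t_0)^2\big)\qquad\text{or}\qquad b+C\big(|x-x_0|^2+3a_1(t-t_0)\big).
\]
For large $N$, this is a strict classical supersolution within distance $\delta$ of $P_0$, whatever the value of the coefficient in $[a_0,a_1]$. For large $C$ it exceeds $M$ at distance $\delta$. Hence $v$ minus this function has no positive maximum.
\end{proof}

\begin{lemma}\label{L:half}
Let $v$ and $w$ be a bounded subsolution and a bounded supersolution of $v_s=\lapi v$ in $H\times(s_1,s_2)$. If $v\le f\le w$ on the parabolic boundary, for some bounded uniformly continuous $f$, then $v\le w$.
\end{lemma}

\begin{proof}
By \cite[Theorem 2.1]{GGIS}, the conclusion holds for bounded sub- and supersolutions provided there is a modulus $\sigma$ with $v(x,s)-w(y,s)\le\sigma(|x-y|)$ whenever one of the two points is on the parabolic boundary. Lemma~\ref{L:barrier} supplies $\sigma$.
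\end{proof}

\section{Strictly positive solutions on bounded domains}\label{S:pos}

\subsection{Comparison}

Let $v$ be a bounded subsolution and $w$ a bounded supersolution, both semicontinuous on $\overline Q$. We call $(x,y,t)$ a \emph{boundary triple} if $(x,t)$ or $(y,t)$ belongs to $\Gamma$. We write $\varrho=|x-y|$.

Suppose that $v(x,t)-w(y,t)-\Psi(\varrho,t)$ has an interior maximum with $x\ne y$ and $\Psi_\varrho>0$. Then, for both choices of sign,
\begin{equation}\label{E:sums}
\Psi_t\le\Big(\sqrt{a(v(x,t))}\pm\sqrt{a(w(y,t))}\Big)^2\,\Psi_{\varrho\varrho}.
\end{equation}
To see this, let $B$ be the Hessian of $\Psi$ in $(x,y)$ and $e=(x-y)/\varrho$. For each $\eps>0$, the theorem on sums gives matrices with $\operatorname{diag}(X,-Y)\le B+\eps B^2$ and $\Psi_t\le a(v)Xe\cdot e-a(w)Ye\cdot e$. Apply the matrix inequality to the vector $(\sqrt{a(v)}\,e,\mp\sqrt{a(w)}\,e)$ and let $\eps\to0$. If instead $x=y$, and the gradient and Hessian of $\Psi$ in $(x,y)$ vanish there, then $X\le0\le Y$, and so $\Psi_t\le0$.

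\begin{lemma}\label{L:two}
Let $z,L>0$. If $v(x,t)-w(y,t)\le(z^4+L^4\varrho^4)^{1/4}$ at all boundary triples, then
\[
v(x,t)-w(y,t)\le\big(z^4e^{12A^2L^2t}+L^4\varrho^4\big)^{1/4}\qquad\text{for }x,y\in\overline\Omega,\ t<T .
\]
\end{lemma}

\begin{proof}
Fix $\eps>0$ and set $Z(t)=z'\exp\big(3A^2L^2t+\frac{\eps}{T-t}\big)$ and $\Psi=(Z^4+L^4\varrho^4)^{1/4}$. Let $z'$ be the least number $\ge z$ for which $v(x,t)-w(y,t)\le\Psi$ everywhere. If $z'>z$, then equality holds at some triple with $t<T$, and this is not a boundary triple. There
\[
\Psi_t>3A^2L^2Z^4\Psi^{-3},\qquad \Psi_{\varrho\varrho}=3L^4\varrho^2Z^4\Psi^{-7}.
\]
The first inequality excludes $x=y$. Since $v-w=\Psi$ and $L\varrho\le\Psi$, \eqref{E:sums} with the minus sign gives $\Psi_t\le A^2\Psi^2\Psi_{\varrho\varrho}\le3A^2L^2Z^4\Psi^{-3}$, a contradiction. Hence $z'=z$, and we let $\eps\to0$.
\end{proof}

\begin{corl}\label{C:strict}
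If $v<w$ on $\Gamma$, then $v\le w$ in $Q$.
\end{corl}

\begin{proof}
By semicontinuity and compactness, $v(x,t)<w(y,t)$ at boundary triples with $\varrho$ small. So Lemma~\ref{L:two} applies with a large $L$ and every $z>0$.
\end{proof}

\begin{lemma}\label{L:modulus}
Let $\varpi(\varrho,t)\ge0$ be continuous, and smooth for $\varrho,t>0$, with $\varpi_\varrho>0$, $\varpi_{\varrho\varrho}\le0$ and $\varpi_t\ge a_0\varpi_{\varrho\varrho}$. If a solution $w$ satisfies $w(x,t)-w(y,t)\le\varpi(\varrho,t)$ at boundary triples, then it does so everywhere.
\end{lemma}

\begin{proof}
At a positive maximum of $w(x,t)-w(y,t)-\varpi-\eps/(T-t)$ we have $x\neq y$. Then \eqref{E:sums} with the plus sign gives $\varpi_t<4a_0\varpi_{\varrho\varrho}\le a_0\varpi_{\varrho\varrho}$, a contradiction.
\end{proof}

We will build $\varpi$ from the following function. Given a bounded concave modulus $\sigma$, let $E_\sigma$ be the bounded solution of $E_t=a_0E_{\varrho\varrho}$ for $\varrho>0$, with $E(0,t)=0$ and $E(\cdot,0)=\sigma$. It is nonincreasing in $t$, and concave and nondecreasing in $\varrho$. Hence
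\begin{equation}\label{E:E}
E_\sigma(\varrho,t)\le\varrho\,\del_\varrho E_\sigma(0,t)=\frac{2\varrho}{\sqrt{\pi a_0t}}\int_0^\infty\xi e^{-\xi^2}\sigma\big(2\xi\sqrt{a_0t}\big)\,d\xi .
\end{equation}

\subsection{Maximal and minimal solutions}

\begin{prop}\label{P:extremal}
For each $g\in C(\Gamma)$, equation \eqref{E:w} has a smallest and a largest solution with data $g$, denoted by $\uU[g],\oU[g]\in C(\overline Q)$. Moreover:
\begin{itemize}
\item[(i)] solutions with uniformly bounded, equicontinuous data are equicontinuous;
\item[(ii)] $\uU[g]=\oU[g]$ if $g$ is Lipschitz;
\item[(iii)] $\uU$ and $\oU$ are nondecreasing in $g$, and $\oU[g]\le\uU[h]$ if $g<h$;
\item[(iv)] $\oU[g+c]\to\oU[g]$ and $\uU[g-c]\to\uU[g]$ uniformly as $c\downarrow0$.
\end{itemize}
\end{prop}

\begin{proof}
Step 1. Lemma~\ref{L:barrier} gives a common modulus of continuity at the points of $\Gamma$. We may take it strictly increasing, concave and smooth on $(0,\infty)$. By Lemma~\ref{L:modulus} it is a modulus in $x$ throughout $Q$. Lemma~\ref{L:barrier}, applied in $\Omega\times(t_1,T)$ for each $t_1$, then gives a modulus in $t$. This proves (i).

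Step 2. Let $g$ have Lipschitz constant $L_0$. Perron's method, with barriers as in Lemma~\ref{L:barrier}, gives a function whose upper envelope is a subsolution and whose lower envelope is a supersolution, both equal to $g$ on $\Gamma$. Now let $v$ be any subsolution and $w$ any supersolution equal to $g$ on $\Gamma$. At a lateral point $(x_0,t_0)$ we compare them with
\[
g(x_0,t_0)\pm\Big(C\big(2R|x-x_0|-|x-x_0|^2\big)+L_0\sqrt{(t-t_0)^2+\eps^2}\Big),
\]
where $R=1+\operatorname{diam}\Omega$ and $C$ is large. Letting $\eps\to0$, we find $v(x,t)-w(y,t)\le L\varrho$ at boundary triples, for some $L$. Lemma~\ref{L:two} with $z\to0$ gives $v\le w$. So there is exactly one solution. By Step 1 it is continuous up to $t=T$.

Step 3. For general $g$, take Lipschitz data that decrease strictly and uniformly to $g$. By Corollary~\ref{C:strict} and (i), their solutions decrease uniformly to a solution $\oU[g]$. We obtain $\uU[g]$ symmetrically. Extremality, (iii) and (iv) follow from Corollary~\ref{C:strict}.
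\end{proof}

\section{Special solutions in a half-space}\label{S:special}

In this section $d\ge2$, and we study the equation
\begin{equation}\label{E:inf}
v_s=\lapi v\qquad\text{for }y\in H .
\end{equation}
We write $r=y_d$. Solutions of the one-dimensional heat equation in $(r,s)$ solve \eqref{E:inf}, so they can be used in Lemma~\ref{L:half}.

Let $\heat s$ be the heat semigroup on the half-line with zero boundary values. It preserves the moment $\int_0^\infty rf\,dr$, and
\begin{equation}\label{E:dipole}
|\heat sf(r)|\le C\,r\,s^{-3/2}\int_0^\infty r'|f(r')|\,dr' .
\end{equation}
Put $k(r,s)=(4\pi)^{-1/2}rs^{-3/2}e^{-r^2/4s}$ for $s>0$, and $k=0$ for $s\le0$. Then $\int_0^\infty k\,ds=\int_0^\infty rk\,dr=1$. The one-dimensional solution with zero initial values and boundary values $f(s)$ is $\int k(r,s-\sigma)f(\sigma)\,d\sigma$. Its moment at time $s$ is $\int_0^sf$.

\subsection{The moment of a pulse}

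A \emph{pulse} is a continuous function $\varphi(\vartheta,s)$ on $\R^2$ that has period $1$ in $\vartheta$ and vanishes for $s\notin(0,1)$. For $\lambda>0$, let $V_\lambda$ be the bounded solution of \eqref{E:inf} with
\[
V_\lambda=0\quad\text{at }s=0,\qquad V_\lambda=\varphi(\lambda y_1,s)\quad\text{on }r=0 .
\]
It exists by Perron's method and is unique by Lemma~\ref{L:half}. Hence it depends only on $(y_1,r,s)$ and has period $1/\lambda$ in $y_1$. Also
\[
|V_\lambda|\le G(r,s):=\int_0^1k(r,s-\sigma)\max_\vartheta|\varphi(\vartheta,\sigma)|\,d\sigma,
\qquad G\le Crs^{-3/2}e^{-r^2/4s}\quad\text{for }s\ge2 .
\]
By half-relaxed limits and Lemmas~\ref{L:barrier} and~\ref{L:half}, the solution with boundary values $\varphi(\lambda y_1+\vartheta,s)$ depends continuously on $(\lambda,\vartheta)\in[0,\infty)\times\R$, in the sense of locally uniform convergence. Define
\[
M_\lambda^+(s)=\int_0^\infty r\max_{y_1}V_\lambda\,dr,\qquad M_\lambda^-(s)=\int_0^\infty r\min_{y_1}V_\lambda\,dr .
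\]

\begin{lemma}\label{L:mu}
For $s\ge1$, $M_\lambda^+$ is nonincreasing and $M_\lambda^-$ is nondecreasing. As $s\to\infty$ they converge, locally uniformly in $\lambda>0$, to the same limit $\mu(\lambda)$. The function $\mu$ is continuous and $|\mu|\le\|\varphi\|$.
\end{lemma}

\begin{proof}
Monotonicity follows by comparison with the heat flow of $\max_{y_1}V_\lambda$ and of $\min_{y_1}V_\lambda$. The bound follows from $|V_\lambda|\le G$.

Let $s_0\ge2$. For $s\in[s_0,2s_0]$ we have $|V_\lambda|\le C\min(rs_0^{-3/2},s_0^{-1})$. Let $\sigma\le2C/s_0$ be a concave modulus of continuity of $V_\lambda(\cdot,s_0)$. We apply Lemma~\ref{L:modulus} on this time interval with
\[
\varpi=E_\sigma(\varrho,s-s_0)+Cs_0^{-3/2}\varrho .
\]
Its proof is valid in $H$, because periodicity and decay in $r$ ensure that a positive supremum is attained. By \eqref{E:E}, $V_\lambda(\cdot,s)$ has Lipschitz constant at most $Cs^{-3/2}$ for $s\ge4$. Its oscillation in $y_1$ is therefore at most $\min(Cs^{-3/2}/\lambda,\,2G)$. With $r=\xi\sqrt s$ we obtain
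\[
M_\lambda^+(s)-M_\lambda^-(s)\le C\int_0^\infty\xi\min\Big(\frac1{\lambda\sqrt s},\,\xi e^{-\xi^2/4}\Big)d\xi\longrightarrow0 .
\]
Each $M_\lambda^\pm(s)$ is continuous in $\lambda$ by dominated convergence, and so $\mu$ is continuous.
\end{proof}

For the Laplacian, the analogous limit would be the integral of $\varphi$, independent of $\lambda$. The next lemma is the source of non-uniqueness.

\begin{lemma}\label{L:freq}
There is a pulse for which $\mu(\lambda)\le1/24$ for all small $\lambda$, and $\mu(\lambda)\ge1/12$ for all large $\lambda$.
\end{lemma}

\begin{proof}
Step 1. For $Y>0$ let $\zeta(X,Y)=Y(X^2+Y^2)^{-3/4}$. In polar coordinates $\zeta=\varrho^{\gamma}\sin\psi$ with $\gamma=-1/2$, and
\[
D^2\zeta\,D\zeta\cdot D\zeta=\varrho^{3\gamma-4}\sin\psi\,\big[\gamma(\gamma-1)(\gamma^2\sin^2\psi+\cos^2\psi)+(\gamma^2-1)\cos^2\psi\big]
=\tfrac3{16}\varrho^{-11/2}\sin^3\psi>0 .
\]
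For $\eps\in(0,1)$ put $b(\vartheta)=\sum_{n\in\Z}\big(\zeta(\vartheta+n,\eps)-\frac12\big)_+$. Then $\int_0^1b\le\int_\R\zeta(X,\eps)\,dX=C\sqrt\eps$. Fix $\eps$ so that $\int_0^1b<1/24$, and let
\[
\varphi(\vartheta,s)=\chi(s)\,b(\vartheta-s),
\]
where $0\le\chi\le1$ is continuous, vanishes outside $(0,1)$, and equals $1$ on $[\frac14,\frac34]$.

Step 2. If $\lambda\to0$ and $\lambda y_1\to\vartheta$ modulo $1$, then $V_\lambda(y_1,r,s)$ converges to $\int k(r,s-\sigma)\varphi(\vartheta,\sigma)\,d\sigma$. Since $\int\varphi(\vartheta,\sigma)\,d\sigma\le\int_0^1b$, for each $s\ge2$ we get
\[
\limsup_{\lambda\to0}\mu(\lambda)\le\limsup_{\lambda\to0}M_\lambda^+(s)\le\int_0^1b+\|\varphi\|\int_0^1\!\!\int_0^\infty r\,|k(r,s-\sigma)-k(r,s)|\,dr\,d\sigma .
\]
The last term tends to $0$ as $s\to\infty$. This proves the first assertion.

Step 3. Let $j\ge0$ be smooth, with $j(\frac14)=\eps^{-1/2}$ and $j=0$ on $[\frac12,\frac34]$. For $n\in\Z$ and $s\in[\frac14,\frac34]$ set
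\[
\phi=\zeta(\lambda y_1-s+n,\ \lambda r+\eps)-\tfrac12-j(s).
\]
We have $V_\lambda\ge0$, and $\phi\le V_\lambda$ at $s=\frac14$ and on $r=0$. Where $\phi>0$, the argument of $\zeta$ lies in the compact set $\{Y\ge\eps,\ \zeta\ge\frac12\}$. There $D\phi\ne0$, $\lapi\phi\ge c\lambda^2$ and $|\phi_s|\le C$, with constants $c,C>0$ independent of $\lambda$. So for large $\lambda$ the function $\phi-V_\lambda$ has no positive maximum, and $V_\lambda\ge\phi$.

Take $r=r_0:=(1-\eps)/\lambda$ and $s\in[\frac12,\frac34]$, and choose $n$ with $|\lambda y_1-s+n|\le\frac12$. This gives $V_\lambda\ge(5/4)^{-3/4}-\frac12>\frac13$ there, for every $y_1$. Comparison with one-dimensional solutions in $\{r>r_0\}$ yields $\mu(\lambda)\ge M_\lambda^-(1)\ge\frac13\cdot\frac14$.
\end{proof}

From now on $\varphi$ and $\mu$ are those of Lemma~\ref{L:freq}.

\subsection{Periodic trains of pulses}

We do not need uniqueness for the time-periodic problem in $H$. If the pulses are far apart, the following approximate statement is available, and it suffices.

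\begin{prop}\label{P:train}
Let $\eta>0$ and let $J\subset(0,\infty)$ be compact. There exist $\tau,R>0$ such that
\[
\Phi(\vartheta,s):=\tau\sum_{j\in\Z}\varphi(\vartheta,s-j\tau)
\]
has the following property. If $\lambda\in J$, and $v$ is a bounded subsolution of \eqref{E:inf} in $H\times\R$ with $v\le\Phi(\lambda y_1,s)$ on $r=0$, then $v\le\mu(\lambda)+\eta$ for $r\ge R$. Likewise, a bounded supersolution with $v\ge\Phi(\lambda y_1,s)$ on $r=0$ satisfies $v\ge\mu(\lambda)-\eta$ for $r\ge R$.
\end{prop}

\begin{proof}
We prove the first statement for any pulse, for every large $\tau$ and then every large $R$. The second follows on replacing $\varphi$ by $-\varphi$. We divide $v$ and $\Phi$ by $\tau$, so that the goal becomes $v\le(\mu(\lambda)+\eta)/\tau$.

Step 1. For $s_*\ge2$ and $\kappa>0$ let
\[
p_\lambda(r)=\min\Big\{\max_{y_1}V_\lambda(y_1,r,s_*)+\kappa,\ G(r,s_*)\Big\}.
\]
This function is continuous, and $|p_\lambda|\le G(\cdot,s_*)$. By Lemma~\ref{L:mu} we can fix $s_*$ large, and then $\kappa$ small, so that $\int_0^\infty rp_\lambda\,dr\le\mu(\lambda)+\eta/2$ for all $\lambda\in J$.

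We claim that there is $\delta>0$ with the following property. Let $\lambda\in J$, and let $B(r)$ be bounded and uniformly continuous, with $|B|\le\delta r$. Let $v$ be a bounded subsolution for $0<s<s_*+1$, with $v\le B$ at $s=0$ and $v\le\varphi(\lambda y_1,s)$ on $r=0$. Then
\begin{equation}\label{E:onepulse}
v(\cdot,s_*)\le\heat{s_*}B+p_\lambda .
\end{equation}
Indeed, comparison gives $v\le\heat sB+G$, and $|\heat sB|\le\delta r$. So \eqref{E:onepulse} can fail only at a point where $2G(r,s_*)>\kappa$ and $v>V_\lambda+\kappa-\delta r$. The first condition bounds $r$.

Suppose that this happens for $\delta_n\to0$, $\lambda_n\to\lambda$ and subsolutions $v_n$. After tangential translations that preserve the boundary values, the points stay bounded. The upper relaxed limit of $\max(v_n,-\|\varphi\|)$ is a bounded subsolution, as $v_n\le\delta_nr+G$. By Lemma~\ref{L:barrier} it is at most $V_\lambda$ on the parabolic boundary, and hence everywhere. Since $V_{\lambda_n}\to V_\lambda$ locally uniformly, this is a contradiction.

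Step 2. Let $v$ be as in the proposition, and let $\tau\ge2s_*$. Comparison with one-dimensional solutions, started at a time that tends to $-\infty$, gives $v\le\sum_{j\in\Z}G(r,s-j\tau)$. Thus at every time in $\tau\Z$
\[
v\le B_0(r):=\sum_{j\ge1}G(r,j\tau),\qquad 0\le B_0\le\min\big(\|\varphi\|,\,Cr\tau^{-3/2}\big).
\]
Define
\[
B_n=\heat{n\tau}B_0+\sum_{i=1}^n\heat{(i\tau-s_*)}p_\lambda .
\]
By \eqref{E:dipole}, $|B_n|\le Cr\tau^{-3/2}$, with $C$ independent of $n$, $\tau$ and $\lambda$. Fix $\tau$ so large that $|B_n|\le\delta r$. If $v\le B_n$ at a time in $\tau\Z$, then \eqref{E:onepulse}, followed by comparison with the heat flow, gives $v\le B_{n+1}$ one period later. Hence $v\le B_n$ at all these times, for all $n$.

For $0\le s\le\tau$ it follows that $v\le\heat sB_n+G$. As $n\to\infty$ the contribution of $B_0$ tends to zero, and we obtain
\begin{equation}\label{E:series}
v(y,s)\le\sum_{i\ge1}\heat{(s+i\tau-s_*)}p_\lambda(r)+G(r,s),\qquad0\le s\le\tau .
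\end{equation}
The same bound holds in every other period.

Step 3. We let $r\to\infty$ with $\tau$ fixed. All limits are uniform in $s\in[0,\tau]$ and $\lambda\in J$. The Dirichlet heat kernel between $r$ and $r'$, as a function of time in $[1,\infty)$, has supremum and total variation at most $C/(1+|r-r'|)$. Since $p_\lambda$ has Gaussian decay, $\heat\sigma p_\lambda(r)$ tends to zero uniformly in $\sigma\ge0$, and so does its total variation on $\sigma\ge1$. The series in \eqref{E:series} is a Riemann sum, and it therefore equals
\[
\frac1\tau\int_0^\infty\heat\sigma p_\lambda(r)\,d\sigma+o(1)=\frac1\tau\int_0^\infty\min(r,r')\,p_\lambda(r')\,dr'+o(1)\le\frac{\mu(\lambda)+\eta/2}\tau+o(1).
\]
Finally $G(r,s)\to0$, and the proposition follows.
\end{proof}

\section{Uniqueness. Proof of Theorem~\ref{T:uniq}}\label{S:uniq}

\begin{proof}[Proof of Theorem~\ref{T:uniq}]
We may assume that $\alpha<1$. Let $C_0$ be the constant in \eqref{E:hyp}, and let $\sigma$ be a bounded concave modulus of continuity of $g(\cdot,0)$. Take $I$ large enough to contain $2^{1/\theta}\max g$.

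Step 1. We show that every solution $w$ satisfies
\begin{equation}\label{E:lip}
|w(x,t)-w(y,t)|\le L(t)|x-y|,\qquad L\ \text{nonincreasing},\qquad\lim_{t\to0}tL(t)^2=0 .
\end{equation}
Fix a lateral point $(x_0,t_0)$. For $t\le t_0$ and $\varrho=|x-x_0|$ let
\[
b=E_\sigma(\varrho,t)+C_0(t_0-t+\varrho^2)^\alpha+N_1\big(N_2\varrho-\varrho^{2\alpha}\big).
\]
For any number $a\in[a_0,a_1]$ we have $(a_0-a)\del_\varrho^2E_\sigma\ge0$, and so
\[
b_t-ab_{\varrho\varrho}\ge\varrho^{2\alpha-2}\big[2\alpha(2\alpha-1)a_0N_1-\alpha C_0(1+2a_1)\big].
\]
This is positive for large $N_1$, because $\alpha>1/2$. Choose $N_2$ so that the last term of $b$ has $\varrho$-derivative at least $C_0$ for $\varrho\le\operatorname{diam}\Omega$. Then $|g-g(x_0,t_0)|\le b$ on $\Gamma\cap\{t\le t_0\}$. Comparing $w$ with the strict barriers $g(x_0,t_0)\pm b$, we obtain
\[
|w(x,t_0)-g(x_0,t_0)|\le E_\sigma(\varrho,t_0)+C\varrho .
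\]
Lemma~\ref{L:modulus} with $\varpi=E_\sigma+C\varrho$, together with \eqref{E:E}, gives \eqref{E:lip} with $L(t)=C+\del_\varrho E_\sigma(0,t)$.

Step 2. Let $w_1=\oU[g]$, $w_2=\uU[g]$ and $D(t)=\max(w_1-w_2)(\cdot,t)$. We claim that $D(t)\le Ct^{\alpha/2}$ for small $t$. Fix $t$ and put $\lambda=1+2C_0t^\alpha/\min g\le2$. The function $\lambda^{1/\theta}w_2(x,\lambda s)$ solves \eqref{E:w}. By \eqref{E:hyp} it is strictly larger than $g$ on $\Gamma\cap\{s\le t\}$. Corollary~\ref{C:strict} gives
\[
w_1(\cdot,t)\le w_2(\cdot,\lambda t)+Ct^\alpha .
\]
Next, for $x_1\in\Omega$ and $t\le s\le\lambda t$, compare $w_2$ with the function
\[
w_2(x_1,t)+C_0t^\alpha+L(t)\big(|x-x_1|^2+3a_1(s-t)\big)^{1/2}.
\]
It is a strict classical supersolution for any coefficient in $[a_0,a_1]$. By \eqref{E:lip} and \eqref{E:hyp} it lies above $w_2$ on the parabolic boundary. Hence $w_2(x_1,\lambda t)\le w_2(x_1,t)+Ct^{\alpha/2}$, which proves the claim.

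Step 3. Fix $\kappa>1$ with $\kappa^2<2^{\alpha/2}$, and $N$ with $\kappa^{-4/3}+N^{-4/3}\le1$. At the boundary triples of $\Omega\times(t,T)$, \eqref{E:lip} and H\"older's inequality give
\[
w_1(x,s)-w_2(y,s)\le D(t)+L(t)\varrho\le\big(\kappa^4D(t)^4+N^4L(t)^4\varrho^4\big)^{1/4}.
\]
By Lemma~\ref{L:two} (with $z\downarrow\kappa D(t)$),
\begin{equation}\label{E:gron}
D(s)\le\kappa\,e^{3A^2N^2L(t)^2(s-t)}D(t),\qquad t\le s\le T .
\end{equation}
Since $tL(t)^2\to0$, we get $D(2t)\le\kappa^2D(t)$ for small $t$. With Step 2 this gives $D(t)\le C\kappa^{2n}(2^{-n}t)^{\alpha/2}$ for all $n$. So $D(t)=0$ for small $t$, and then for all $t$ by \eqref{E:gron}.
\end{proof}

\begin{rmk}
If $d=1$, uniqueness holds for all positive continuous data. On a component $(x_0,x_1)$ of $\Omega$, enclose $g$ strictly between two smooth positive data at distance $\delta$ from each other. Let $\rho^-\le\rho^+$ be the corresponding classical solutions of the PME \cite{V}. Two integrations by parts give
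\[
\frac{d}{dt}\int(\rho^+-\rho^-)(x-x_0)(x_1-x)\,dx\le C\delta .
\]
By Corollary~\ref{C:strict} every viscosity solution lies between these two solutions, and we let $\delta\to0$.
\end{rmk}

\section{Non-uniqueness. Proof of Theorem~\ref{T:main}}\label{S:non}

We may assume that $g^+=g^-$ outside $\Sigma_T:=\Sigma\times(0,T)$, and that $K\subset\Omega\times[0,T)$. Otherwise, extend the data to $[0,T+1]$ in such a way that they meet at $t=T+1$. By their construction, extremal solutions restrict to extremal solutions on shorter time intervals.

For $x\in\Sigma$, let $\pi_i(x)$ be the length of the projection of the $i$-th coordinate vector on the tangent plane at $x$. These functions are continuous and $\sum_i\pi_i^2=d-1$. In particular $\max_i\pi_i>1/2$.

\subsection{Averaging of small oscillations}

In the next lemma it is essential that $\omega_0$ does not depend on the moduli of continuity of $g$ and $h$.

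\begin{lemma}\label{L:hom}
Let $E\subset\Sigma_T$ be compact, let $\pi_i>0$ on $E$, and let $\kappa,\eta>0$. There exist a bounded continuous function $\Phi$ on $\R^2$ and $\omega_0>0$ with the following property. Let $0<\omega\le\omega_0$, and let $g,h\in C(\Gamma)$, with $0\le h\le\omega$ and $h=0$ outside $E$. Put
\[
g_\ell=g+h\,\Phi\Big(\frac{\kappa x_i}\ell,\frac t{\ell^2}\Big),\qquad \hat g=g+h\,\mu\big(\kappa\pi_i\sqrt{a(g)}\big).
\]
Then, for all sufficiently small $\ell>0$,
\[
\uU[g_\ell]\ge\uU[\hat g-3\eta\omega]\quad\text{and}\quad\oU[g_\ell]\le\oU[\hat g+3\eta\omega]\qquad\text{on }K .
\]
\end{lemma}

\begin{proof}
Step 1. Take $\Phi$, $\tau$ and $R$ from Proposition~\ref{P:train}, for an interval $J$ that contains all values of $\kappa\pi_i\sqrt a$ on $E$. Put $R_1=R\sqrt{a_1}$. We claim that, if $\omega_0$ is small, then for all small $\ell$ (depending on $g,h,\omega$) every solution $w$ with data $g_\ell$ satisfies
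\begin{equation}\label{E:layer}
|w(x,t)-\hat g(\hat x,t)|\le2\eta\omega\quad\text{whenever}\quad x\in\Omega,\ \hat x\in\del\Omega,\ |x-\hat x|=\dist(x,\del\Omega)=R_1\ell .
\end{equation}
Suppose not. Then there are $\omega_n\to0$ and $g_n,h_n$ such that, for each $n$, \eqref{E:layer} fails for arbitrarily small $\ell$. For fixed $n$, the functions $g_n$ and $h_n$ are uniformly continuous, and the modulus in Lemma~\ref{L:barrier} does not depend on $\ell$. So we can choose $\ell_n\le1/n$, a solution $w_n$, and points $x_n$ and $P_n=(\hat x_n,t_n)$ violating \eqref{E:layer}, such that within distance $n\ell_n$ of $P_n$
\begin{equation}\label{E:local}
\operatorname{osc}g_n+\operatorname{osc}h_n\le\frac{\omega_n}n,\qquad|w_n-g_n(P_n)|\le h_n(P_n)\|\Phi\|+\frac{\omega_n}n .
\end{equation}
Set
\[
v_n(y,s)=\frac{w_n(\hat x_n+\ell_ny,\ t_n+\ell_n^2s)-g_n(P_n)}{\omega_n},\qquad y_n=\frac{x_n-\hat x_n}{\ell_n}.
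\]
Along a subsequence, $h_n(P_n)/\omega_n\to\gamma\in[0,1]$. If $\gamma=0$, then both $v_n(y_n,0)$ and $(\hat g_n-g_n)(P_n)/\omega_n$ tend to $0$. This contradicts the failure of \eqref{E:layer}.

Step 2. Let $\gamma>0$, so that $P_n\in E$ for large $n$. Passing to a subsequence, we may assume that $P_n\to(x_\infty,t_\infty)\in E$ and $a(g_n(P_n))\to\bar a$. We may also assume that the phases $\kappa(\hat x_n)_i/\ell_n$ modulo $1$ and $t_n/\ell_n^2$ modulo $\tau$ converge, to $\vartheta_0$ and $s_0$ say. Let $\nu$ be the inner normal at $x_\infty$. Since $\Sigma$ is $C^1$, the rescaled cylinders converge to $\{y\cdot\nu>0\}\times\R$, and $y_n\to R_1\nu$.

By \eqref{E:local}, the upper and lower relaxed limits of $v_n$ are bounded. They are a subsolution and a supersolution of $v_s=\bar a\,\lapi v$. By \eqref{E:local} and Lemma~\ref{L:barrier}, both take the boundary values $\gamma\Phi(\kappa y_i+\vartheta_0,s+s_0)$.

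On the hyperplane $y\cdot\nu=0$, the function $y_i$ is $\pi_i(x_\infty)$ times a Cartesian coordinate. After a rotation, a translation, a dilation of space by $\sqrt{\bar a}$ and a division by $\gamma$, Proposition~\ref{P:train} applies with $\lambda=\kappa\pi_i(x_\infty)\sqrt{\bar a}$, at the height $R_1/\sqrt{\bar a}\ge R$. It gives
\[
\limsup_n|v_n(y_n,0)-\gamma\mu(\lambda)|\le\eta .
\]
But $(\hat g_n-g_n)(P_n)/\omega_n\to\gamma\mu(\lambda)$. This is again a contradiction, and \eqref{E:layer} is proved.

Step 3. Let $\Omega_\ell=\{x\in\Omega:\dist(x,\del\Omega)>R_1\ell\}$. The function $\uU[\hat g-3\eta\omega]$ is uniformly continuous and does not depend on $\ell$. By \eqref{E:layer}, and since $\hat g=g_\ell$ at $t=0$, it is strictly smaller than $\uU[g_\ell]$ on the parabolic boundary of $\Omega_\ell\times(0,T)$ when $\ell$ is small. Corollary~\ref{C:strict} gives the first inequality. The second is symmetric.
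\end{proof}

Lemma~\ref{L:freq} does not say that $\mu$ is monotone. We obtain a monotone function by mixing frequencies.

Let $E_0\subset\Sigma_T$ be compact, and let $[c,M]$ be an interval, interior to $I$, that contains the ranges of $g^\pm$. Choose continuous functions $\chi_i\ge0$ on $\Gamma$, compactly supported in $\Sigma_T\cap\{\pi_i>1/2\}$, with $\sum_i\chi_i\ge1$ on $E_0$. For $P=(x,t)\in\Gamma$ and $b\in\R$ define
\[
F(P,b)=\sum_{i=1}^d\chi_i(P)\int_{-L}^L\mu\big(e^\sigma\pi_i(x)\sqrt{a(b)}\big)\,d\sigma .
\]
This function is continuous. It is Lipschitz in $b$, uniformly in $P$, with a constant that we call $L_F$. For $b\in[c,M]$,
\[
F_b=\frac{\theta}{2b}\sum_i\chi_i\Big[\mu\big(e^{L}\pi_i\sqrt{a(b)}\big)-\mu\big(e^{-L}\pi_i\sqrt{a(b)}\big)\Big].
\]
By Lemma~\ref{L:freq} we can fix $L$ so large that
\begin{equation}\label{E:Fb}
F_b\ge0\quad\text{on }\Gamma\times[c,M],\qquad F_b\ge c_0:=\frac\theta{48M}\quad\text{on }E_0\times[c,M].
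\end{equation}

\begin{lemma}\label{L:mix}
For each $\eta>0$ there exist $C_0,\omega_0>0$ with the following property. Let $0<\omega\le\omega_0$, and let finitely many pairs $(g,h)$ of functions in $C(\Gamma)$ be given, with $0\le h\le\omega$. Then there is one function $\Xi\in C(\Gamma)$, with $\|\Xi\|\le C_0$, such that for each pair
\[
\uU[g+h\Xi]\ge\uU[g+hF(\cdot,g)-\eta\omega]\quad\text{and}\quad\oU[g+h\Xi]\le\oU[g+hF(\cdot,g)+\eta\omega]\qquad\text{on }K .
\]
\end{lemma}

\begin{proof}
Replacing the integrals by Riemann sums, we get
\[
\Big|F(P,b)-\sum_{j=1}^n\chi^j(P)\,\mu_j(P,b)\Big|\le\frac\eta2,\qquad\mu_j(P,b)=\mu\big(\kappa_j\pi_{i_j}(x)\sqrt{a(b)}\big),
\]
where $\kappa_j>0$ and $0\le\chi^j\le1$ is a multiple of $\chi_{i_j}$. Let $\Phi_j$ be given by Lemma~\ref{L:hom} for the set $\operatorname{supp}\chi_{i_j}$, the index $i_j$, and the constants $\kappa_j$ and $\eta/(8n)$. Put
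\[
\Xi_j=\chi^j\,\Phi_j\big(\kappa_jx_{i_j}/\ell_j,\ t/\ell_j^2\big),\qquad\Xi=\sum_j\Xi_j,\qquad C_0=\sum_j\|\Phi_j\| .
\]
We choose $\ell_1,\dots,\ell_n$ in this order. For a given pair, let
\[
f_j=g+h\sum_{l\le j}\Xi_l+h\sum_{l>j}\chi^l\mu_l(\cdot,g)-(n-j)\frac{\eta\omega}{2n},\qquad0\le j\le n .
\]
Then $f_n=g+h\Xi$ and $f_0\ge g+hF(\cdot,g)-\eta\omega$.

Once $\ell_1,\dots,\ell_{j-1}$ are fixed, $g':=f_j-h\Xi_j$ is a fixed continuous function. It satisfies $|g'-g|\le C\omega$, with $C$ independent of the pair and of the scales. Hence $|\mu_j(\cdot,g')-\mu_j(\cdot,g)|\le\eta/(8n)$ on the support of $\chi^j$, if $\omega_0$ is small. For all small $\ell_j$, Lemma~\ref{L:hom} now gives
\[
\uU[f_j]\ge\uU\Big[g'+h\chi^j\mu_j(\cdot,g')-\frac{3\eta\omega}{8n}\Big]\ge\uU[f_{j-1}]\qquad\text{on }K .
\]
The inequalities for $\oU$ are obtained in the same way, with the sign of the last term of $f_j$ reversed. At each stage only finitely many smallness conditions are imposed on $\ell_j$, so one choice serves for all of them.
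\end{proof}

\subsection{Closing the gap between two data}

\begin{prop}\label{P:squeeze}
Let $g^-\le g^+$ be continuous on $\Gamma$, with values in $[c,M]$, and equal outside $\Sigma_T$. Let $\delta,\eps>0$. There exist $\tilde g^\pm\in C(\Gamma)$ with
\[
g^-\le\tilde g^-\le\tilde g^+\le g^+,\qquad\tilde g^+-\tilde g^-\le\delta,
\]
such that $\uU[\tilde g^+]\ge\uU[g^+]-\eps$ and $\oU[\tilde g^-]\le\oU[g^-]+\eps$ on $K$.
\end{prop}

\begin{proof}
Step 1. We solve a Burgers type equation by characteristics. Let $F$ be constructed for the compact set $E_0=\{g^+-g^-\ge\delta\}$, and put $\beta=c_0\delta$. Let $\psi$ be smooth and nondecreasing, with $\psi=0$ on $(-\infty,0]$ and $\psi=1$ on $[1,\infty)$. Set
\[
\gamma(P,\xi)=g^-(P)+\big(g^+(P)-g^-(P)\big)\psi(\xi).
\]
For $\sigma\in[0,1]$, the map $\xi\mapsto\beta\xi+(1-\sigma)F(P,\gamma(P,\xi))$ has derivative at least $\beta$, by \eqref{E:Fb}. So we can define $W(\sigma,P,z)$ for $z\in\R$ by
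\[
W\big(\sigma,\ P,\ \beta\xi+(1-\sigma)F(P,\gamma(P,\xi))\big)=\gamma(P,\xi).
\]
Then $g^-\le W\le g^+$. The functions $W$, $W_z$ and $W_\sigma$ are continuous, and the two derivatives vanish for large $|z|$. Thus all three are uniformly continuous, and $0\le W_z\le C_1$ for some $C_1\ge1$. Moreover
\begin{equation}\label{E:burgers}
W_\sigma=F(P,W)\,W_z,\qquad W(1,P,0)=g^-(P),\qquad W(1,P,\beta)=g^+(P).
\end{equation}
For $\sigma=0$ and $P\in E_0$ we have $W_z=\gamma_\xi/(\beta+F_b\gamma_\xi)\le1/c_0$. Outside $E_0$ the whole range of $W$ is shorter than $\delta$. Therefore
\begin{equation}\label{E:gap}
0\le W(0,P,z+\beta)-W(0,P,z)\le\delta\qquad\text{for all }P\in\Gamma,\ z\in\R .
\end{equation}

Step 2. Let $\eta>0$, let $N$ be a large integer, and put $\omega=1/N$ and $C_2=2+C_1+C_1L_F$. Define error terms by
\[
q_0=0,\qquad q_{j+1}=(1+C_2\omega)q_j+C_2\eta\omega .
\]
Then $q_N\le e^{C_2}\eta$. We will construct $z_N=0$ and then $z_{N-1},\dots,z_0\in C(\Gamma)$ so that the data
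\[
g_j^+=W(j\omega,\cdot,z_j+\beta)-q_j,\qquad g_j^-=W(j\omega,\cdot,z_j)+q_j
\]
satisfy
\begin{equation}\label{E:chain}
\uU[g_j^+]\ge\uU[g_{j+1}^+]\quad\text{and}\quad\oU[g_j^-]\le\oU[g_{j+1}^-]\qquad\text{on }K .
\end{equation}

Suppose that $z_{j+1}$ is given. Let $W^+$ and $h^+$ be the values of $W$ and $\omega W_z$ at $(j\omega,P,z_{j+1}(P)+\beta)$. Let $W^-$ and $h^-$ be their values at $(j\omega,P,z_{j+1}(P))$. We apply Lemma~\ref{L:mix}, with $C_1\omega$ in place of $\omega$, to the two pairs
\[
\big(W^+-q_j-\eta\omega,\ h^+\big),\qquad\big(W^-+q_j+\eta\omega,\ h^-\big).
\]
It gives a function $\Xi$ with $\|\Xi\|\le C_0(\eta)$, and we set $z_j=z_{j+1}+\omega\Xi$.

By \eqref{E:burgers} and the uniform continuity of $W_z$ and $W_\sigma$,
\begin{align*}
\big|W(j\omega,\cdot,z_j+\beta)-W^+-h^+\Xi\big|&\le\eta\omega,\\
\big|W((j+1)\omega,\cdot,z_{j+1}+\beta)-W^+-h^+F(\cdot,W^+)\big|&\le\eta\omega,
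\end{align*}
provided $N$ is large. The required size of $N$ depends on $\eta$ and $W$, but not on $j$ or $z_{j+1}$. On $K$ we therefore have
\begin{align*}
\uU[g_j^+]&\ge\uU\big[W^+-q_j-\eta\omega+h^+\Xi\big]\\
&\ge\uU\big[W^+-q_j-\eta\omega+h^+F(\cdot,W^+-q_j-\eta\omega)-C_1\eta\omega\big]\\
&\ge\uU\big[W((j+1)\omega,\cdot,z_{j+1}+\beta)-q_j-(2+C_1)\eta\omega-C_1L_F\,\omega(q_j+\eta\omega)\big]\\
&\ge\uU[g_{j+1}^+].
\end{align*}
The second inequality in \eqref{E:chain} follows in the same way from the second pair.

Step 3. Take $\tilde g^\pm=g_0^\pm$. They lie between $g^-$ and $g^+$, and \eqref{E:gap} gives $0\le\tilde g^+-\tilde g^-\le\delta$. By \eqref{E:burgers} we have $g_N^\pm=g^\pm\mp q_N$. So \eqref{E:chain} yields
\[
\uU[\tilde g^+]\ge\uU[g^+-e^{C_2}\eta],\qquad\oU[\tilde g^-]\le\oU[g^-+e^{C_2}\eta]\qquad\text{on }K .
\]
Since $C_2$ does not depend on $\eta$, the result follows from Proposition~\ref{P:extremal}(iv) when $\eta$ is small.
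\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{T:main}]
It is enough to prove the statement for $w$, because $w\mapsto w^\theta$ is increasing and uniformly continuous. Apply Proposition~\ref{P:squeeze} repeatedly, with $2^{-n}$ and $2^{-n}\eps$ as the two parameters at stage $n\ge1$. We obtain nested pairs $g^-\le g_{(n)}^-\le g_{(n)}^+\le g^+$ with
\[
g_{(n)}^+-g_{(n)}^-\le2^{-n},\qquad\uU[g_{(n)}^+]\ge\uU[g^+]-\eps,\qquad\oU[g_{(n)}^-]\le\oU[g^-]+\eps,
\]
the last two inequalities holding on $K$. Both sequences converge uniformly to one continuous function $g$, and $g-2^{-n}\le g_{(n)}^-\le g_{(n)}^+\le g+2^{-n}$. By monotonicity,
\[
\oU[g+2^{-n}]\ge\uU[g^+]-\eps\quad\text{and}\quad\uU[g-2^{-n}]\le\oU[g^-]+\eps\qquad\text{on }K .
\]
Let $n\to\infty$ and use Proposition~\ref{P:extremal}(iv).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:dense}]
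Step 1. Let $g^-=g_0$, and obtain $g^+$ by adding a small nonnegative bump supported in the chosen part of $\Sigma_T$. Solutions are continuous up to $\Gamma$, so $\uU[g^+](P_1)>\oU[g^-](P_1)$ at some $P_1\in Q$ close to the bump. Theorem~\ref{T:main}, with $K=\{P_1\}$ and small $\eps$, gives a datum $g$ with $\oU[g](P_1)>\uU[g](P_1)$.

Step 2. Let $b$ be any number between these two values. Take Lipschitz data $g_n$ with $\|g_n-g\|<1/n$. By Proposition~\ref{P:extremal}, the unique solution with data $g_n+c$ depends continuously on the constant $c$. It lies below $\uU[g]$ for $c=-1/n$, and above $\oU[g]$ for $c=1/n$. So for some $|c_n|\le1/n$ it takes the value $b$ at $P_1$. By Proposition~\ref{P:extremal}(i), a subsequence converges uniformly to a solution with data $g$ and value $b$ at $P_1$.

Step 3. If $\|h-g\|<c$, then $\uU[g-c]\le\uU[h]\le\oU[h]\le\oU[g+c]$. By Proposition~\ref{P:extremal}(iv), the sets $\{g:\|\oU[g]-\uU[g]\|<1/n\}$ are open. Each of them contains all positive Lipschitz data, and their intersection is the set of data with a unique solution.
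\end{proof}

\section*{Comments and open problems}

For the data of Corollary~\ref{C:dense} we have $\overline u[g-c]\le\underline u[g]$ for every small $c>0$. So the maximal solution, which is the one selected in \cite{PV}, does not depend continuously on strictly positive data.

Our construction gives no explicit modulus of continuity for $g$. We have not determined the exact threshold between Theorems~\ref{T:main} and~\ref{T:uniq}. In particular, we do not know whether uniqueness holds for all positive H\"older continuous data.

The mechanism described here acts through the lateral boundary. It does not decide uniqueness for the Cauchy problem, or for zero lateral data, where the difficulty comes from the set $\{u=0\}$.

\end{document}
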